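\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

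\title{The splitting number cannot be isolated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is no optimal forcing for increasing the splitting number $\fs$; that is, $\fs$ cannot be \emph{isolated} in the sense of Zapletal. To each infinite $Z\subseteq\omega$ we attach an $F_\sigma$ relation with unbounding number $\fy_Z$, and we prove in $\ZFC$ that $\fs\le\max\{\fy_{Z_0},\dots,\fy_{Z_m}\}$ whenever $Z_0\cap\dots\cap Z_m$ is finite. On the other hand, for every free filter $\sF$ there is a proper forcing extension in which, for ground model sets $Z$, the inequality $\fy_Z<\fs$ holds exactly when $Z\in\sF$. Each nonprincipal ultrafilter on $\omega$ therefore gives a way of increasing $\fs$, and no two of these ways can be combined. In particular, refining forcing, which Schilhan recently showed to be improper, has no optimal replacement.
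\end{abstract}

\maketitle

\section{Introduction}

\emph{Isolating} a cardinal invariant, in the terminology of Zapletal \cite{Zapletal2003}, means finding one forcing that increases it as gently as possible: every tame invariant that can be forced to be smaller is smaller in this one extension. Assuming large cardinals, Zapletal proved that $\fc$ is isolated by iterated Sacks forcing, and that $\fb$, $\mathfrak d$, $\mathfrak h$, $\cov(\mathcal M)$ and $\cov(\mathcal N)$, among others, can be isolated as well. Theorems of this kind are a principal motivation for idealized forcing \cite{Zapletal2008}. That theory also suggests a candidate for the optimal iterand. If the invariant is the unbounding number of a Borel relation $R$, the candidate is the poset $\bP_R$ of Borel sets that contain an $R$-bound for every countable set. Schilhan \cite{Schilhan} has recently given a unified account of the properness of such posets through his universality property.

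The splitting number does not fit this picture. To increase $\fs$ one must add \emph{refining} reals, infinite sets that no ground model set splits. Mathias forcing does so, but it is not optimal: it increases $\fb$, whereas Shelah \cite{Shelah1984} forced $\fb<\fs$. As for the candidate $\bP_{\mathrm{ref}}$, Schilhan showed that it collapses the continuum below some condition, and he asked whether it is proper below another. One might still hope that a restriction of $\bP_{\mathrm{ref}}$, or a different presentation of $\fs$, or Shelah's forcing, is optimal. We know of no earlier result that decides whether $\fs$ can be isolated.

We prove that it cannot, and that the failure is extensive. For every infinite $Z\subseteq\omega$ we define an $F_\sigma$ relation $R_Z$, arithmetical in $Z$, whose unbounding number $\fy_Z$ lies between $\fb$ and $\non(\mathcal M)$. The following results are theorems of $\ZFC$ and use no large cardinals.

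\begin{itemize}
\item If $Z_0\cap\dots\cap Z_m$ is finite, then $\fs\le\max_{i\le m}\fy_{Z_i}$ (Theorem~\ref{thm:zfc}).
\item For every free filter $\sF$ there is a proper forcing extension in which $\fs=\fc=\aleph_2$ and, for infinite ground model sets $Z$, $\fy_Z=\aleph_1$ if $Z\in\sF$ and $\fy_Z=\aleph_2$ otherwise (Theorem~\ref{thm:filter}).
\item Consequently, the inequalities $\fy_Z<\fs$, for $Z\in\mathcal Z$, can be forced simultaneously if and only if all finite intersections from $\mathcal Z$ are infinite. The maximal such families are the $2^{\fc}$ nonprincipal ultrafilters (Corollary~\ref{cor:exact}).
\item The splitting number cannot be isolated. Even for invariants defined without parameters, no finite list of forcing extensions is jointly optimal (Corollary~\ref{cor:isolate}).
\end{itemize}

The basic obstruction to isolation is a decomposition into smaller invariants, such as $\cof(\mathcal M)=\max\{\mathfrak d,\non(\mathcal M)\}$. Our results show that $\fs$ is the maximum of any two members of a perfect family of Borel invariants, each of which is consistently smaller than $\fs$. We do not decide whether $\bP_{\mathrm{ref}}$ is proper somewhere, but no restriction of it can be optimal, whatever the answer.

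The idea is to partition $\omega$ into intervals $I_n$ of rapidly increasing size and to regard $n$ as a \emph{scale}. A family witnessing $\fy_Z$ does two things. It maps any infinite set onto a set that is large at scales in $Z$, and it splits any set that is large at scales outside $Z$. Witnesses for two disjoint sets therefore combine into a splitting family. The work lies in adding a refining real while keeping both features for one $Z$. We use the Mathias--Prikry forcing of a generic ultrafilter whose structure is confined to the scales in $Z$.

Several ingredients come from earlier work. Our forcing is modelled on those of Shelah \cite{Shelah1984} and Blass and Shelah \cite{BlassShelah}, in the two-step form found by Brendle and Raghavan \cite{BrendleRaghavan}; see also Canjar \cite{Canjar} and Laflamme \cite{Laflamme}. Separating slalom invariants by widely spaced scales goes back to Goldstern and Shelah \cite{GoldsternShelah}, and raising thresholds is a form of halving \cite{RoslanowskiShelah,KellnerShelah}. The relations $R_Z$ resemble the chopped reals of \cite{Blass}, and the second feature above is related to the destruction of ideals by positive sets studied by Farkas and Zdomskyy \cite{FarkasZdomskyy}. The iteration argument is the usual one \cite{Goldstern}. The new points are the inequality for $\fs$, the nested creatures with Lemmas~\ref{lem:narrow} and~\ref{lem:seal}, and the preservation theorem that they yield.

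Section~2 fixes notation. In Section~3 we define the invariants and prove the inequality. Section~4 introduces the creatures and the forcing, and Section~5 contains the preservation theorems. The models and their consequences appear in Section~6.

\section{Preliminaries}

\subsection{Cardinal invariants}

For a relation $R\subseteq X\times Y$, let $\fb(R)$ be the least size of a set $A\subseteq X$ for which no $y\in Y$ satisfies $xRy$ for all $x\in A$. A point $y$ is \emph{$R$-dominating} over a model $M$ if $xRy$ for all $x\in X\cap M$. A set $y\subseteq\omega$ \emph{splits} $r$ if both $r\cap y$ and $r\setminus y$ are infinite, and $\fs$ is the least size of a family that contains, for each infinite $r$, a set splitting $r$. We write $\subseteq^*$ for inclusion modulo finite sets.

The class of \emph{tame} invariants is defined in \cite{Zapletal2003}. We only need that it contains $\fb(R)$ for arithmetical $R$, and also for Borel $R$ if real parameters are allowed.

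\begin{definition}[\cite{Zapletal2003}]
An invariant $\mathfrak z$ \emph{can be isolated} if there is a forcing $\bP$ such that, for every tame invariant $\fy$, if $\fy<\mathfrak z$ holds in some set forcing extension, then it holds in the extension by $\bP$.
\end{definition}

An \emph{interval partition} is a sequence $\bar J=\langle J_i:i\in\omega\rangle$ of consecutive nonempty finite intervals, its \emph{blocks}, with union $\omega$. We define $f_{\bar J}\colon\omega\to\omega$ by $f_{\bar J}(m)=i$ for $m\in J_i$.

\begin{fact}[see {\cite[Section 2]{Blass}}]\label{fact:b}
For any family of fewer than $\fb$ interval partitions there is an interval partition $\bar K$ such that, for each $\bar J$ in the family, almost every block of $\bar K$ includes two blocks of $\bar J$.
\end{fact}

\subsection{Forcing}

A \emph{free filter} is a proper filter on $\omega$ containing the cofinite sets. For such an $\sF$, the Mathias--Prikry forcing $\bM_\sF$ consists of the pairs $(s,A)$ with $s$ finite, $A\in\sF$, and all elements of $s$ below $\min A$. We let $(s',A')\le(s,A)$ if $s\subseteq s'\subseteq s\cup A$ and $A'\subseteq A$. This forcing is $\sigma$-centered. Its generic set is almost contained in a ground model set $B$ if and only if $B\in\sF$.

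Throughout, $M$ denotes a countable elementary submodel of a sufficiently large $H(\lambda)$ that contains the objects under discussion. An \emph{$M$-generic} condition is a master condition for $M$.

\begin{fact}[see \cite{Abraham}]\label{fact:iteration}
Assume $\CH$, and consider a countable support iteration of length $\omega_2$ of proper forcings, each forced to have a dense subset of size at most $\fc$. The iteration is proper and $\aleph_2$-cc, and it forces $\fc\le\aleph_2$. Any $\aleph_1$ reals of the final model belong to a common intermediate extension.
\end{fact}

\subsection{Scales}

Define recursively
\[
N_n=\prod_{m<n}b_m,\qquad T_n=(n+2)\,2^{N_n}\prod_{m<n}\bigl(2^{N_m+b_m}+1\bigr),\qquad b_n=2^{T_n^{\,n}}.
\]
Let $\langle I_n:n\in\omega\rangle$ be the interval partition with $|I_n|=b_n$, and put $I[K]=\bigcup_{n\in K}I_n$. For $Z\subseteq\omega$ let
\[
\sJ_Z=\bigl\{a\subseteq\omega:\exists k\ \forall n\in Z\ \bigl(|a\cap I_n|\le 2^{T_n^{\,k}}\bigr)\bigr\}.
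\]
This is an ideal containing the finite sets, and it is proper exactly when $Z$ is infinite. It is unaffected by finite changes to $Z$, and $\sJ_{Z\cup W}=\sJ_Z\cap\sJ_W$.

\section{Challenges and answers}

\subsection{The invariants}

For pairs of sets, write $(K,t)\sqsubseteq(K',t')$ if $K\subseteq K'$ and $t\subseteq t'$.

\begin{definition}
Let $Z\subseteq\omega$ be infinite.
\begin{enumerate}
\item An \emph{answer} is a pair $x=(\bar J,y)$, where $\bar J$ is an interval partition, $y\subseteq\omega$, and $|y\cap I_n|\le T_n^{\,n}$ for all $n$.
\item A \emph{$Z$-challenge of width $k$} is a pair $\chi=(\bar K,t)$, where $\bar K$ is an interval partition, $t\subseteq I[\omega\setminus Z]$, and $|t\cap I_n|\le T_n^{\,k}$ for all $n$. Its \emph{$j$-th piece} is $\chi(j)=(K_j,\,t\cap I[K_j])$.
\item The \emph{score} of $x$ against $\chi$ is
\[
\score(x,\chi)=\{i\in\omega:\exists j\ \chi(j)\sqsubseteq(J_i,y)\}.
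\]
The answer $x$ \emph{beats} the $Z$-challenge $\chi$ if $\score(x,\chi)\notin\sJ_Z$.
\end{enumerate}
We write $x\,R_Z\,\chi$ if $x$ does not beat $\chi$, and we let $\fy_Z=\fb(R_Z)$.
\end{definition}

Thus $\fy_Z$ is the least size of a family of answers that contains, for each $Z$-challenge, an answer beating it. The answers form a Polish space in the product topology. So do the $Z$-challenges, if a width is recorded as part of each challenge. The statement $i\in\score(x,\chi)$ is clopen, so $R_Z$ is $F_\sigma$. Since $T_n^{\,n}\le2^{T_n^2}$, every answer $(\bar J,y)$ has $y\in\sJ_\omega$.

\begin{lemma}\label{lem:basic}
Let $Z$ and $W$ be infinite.
\begin{enumerate}
\item The answers that beat a given $Z$-challenge form a dense $G_\delta$ set.
\item $\fb\le\fy_Z\le\non(\mathcal M)$.
\item If $Z\subseteq^*W$, then $\fy_W\le\fy_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\chi=(\bar K,t)$ have width $k$, and suppose that a finite part of an answer has been fixed. For any large enough $n\in Z$, we can continue $\bar J$ so that each $J_i$ with $i\in I_n$ includes a block of $\bar K$ lying above $k$ and above all $m$ for which $y\cap I_m$ has been fixed. Put $y\cap I_m=t\cap I_m$ for $m$ in these blocks. Then $I_n$ is included in the score. So for each $l$, the open set of answers with $|\score(x,\chi)\cap I_n|>2^{T_n^{\,l}}$ for some $n\in Z$ is dense.

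The upper bound in (2) follows from (1). Given fewer than $\fb$ answers, take $\bar K$ as in Fact~\ref{fact:b}. All their scores against $(\bar K,\emptyset)$ are finite, which gives the lower bound.

For (3), a $W$-challenge $(\bar K,t)$ becomes a $Z$-challenge once finitely many points are removed from $t$. This changes each score by a finite set, and $\sJ_W\subseteq\sJ_Z$.
\end{proof}

\subsection{An upper bound for the splitting number}

\begin{lemma}\label{lem:split}
Let $Z$ be infinite and $a\notin\sJ_{\omega\setminus Z}$. There is a $Z$-challenge $\chi$ such that $y$ splits $a$ whenever $(\bar J,y)$ beats $\chi$.
\end{lemma}

\begin{proof}
Let $t$ consist of the least element of $a\cap I_n$, for each $n\notin Z$ with $a\cap I_n\neq\emptyset$. This set is infinite. Choose $\bar K$ so that $t$ meets every $I[K_j]$, and let $\chi=(\bar K,t)$. If $(\bar J,y)$ beats $\chi$, then its score is infinite, and hence $y\cap t$ is infinite. Since $y\in\sJ_{\omega\setminus Z}$, the set $a\setminus y$ is infinite too.
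\end{proof}

\begin{thm}\label{thm:zfc}
Let $Z_0,\dots,Z_m$ be infinite sets with finite intersection. Let $\mathcal A$ be a family of answers such that, for each $i\le m$, every $Z_i$-challenge is beaten by a member of $\mathcal A$. Then
\[
\bigl\{f_{\bar J}^{-1}[y']:(\bar J,y),(\bar J',y')\in\mathcal A\bigr\}
\]
is a splitting family. In particular, $\fs\le\max_{i\le m}\fy_{Z_i}$.
\end{thm}

\begin{proof}
Let $r$ be infinite, and choose $\bar K$ so that every block meets $r$. Some $(\bar J,y)\in\mathcal A$ beats the $Z_0$-challenge $(\bar K,\emptyset)$. The set $a=f_{\bar J}[r]$ includes the score, so $a\notin\sJ_{Z_0}$. As $Z_0\subseteq^*\bigcup_{i\le m}(\omega\setminus Z_i)$, there is an $i$ with $a\notin\sJ_{\omega\setminus Z_i}$. By Lemma~\ref{lem:split}, there is $(\bar J',y')\in\mathcal A$ such that $y'$ splits $a$. Then $f_{\bar J}^{-1}[y']$ splits $r$.
\end{proof}

\section{Creatures}

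In this section and the next, $Z$ is a fixed infinite set, and ``challenge'' means $Z$-challenge.

\subsection{Finite combinatorics}

\begin{definition}
A \emph{creature} is a finite rooted tree $c$ whose leaves are distinct natural numbers. Every other node $u$, called \emph{inner}, carries a \emph{scale} $n(u)\in Z$ and a real \emph{threshold} $\theta(u)$. Writing $\deg(u)$ for the number of immediate successors of $u$, we require that
\[
1\le\theta(u)\le\deg(u)\le b_{n(u)},
\]
and that scales strictly increase along each branch, starting from the root. The \emph{support} $\supp(c)$ is the set of leaves. We put
\[
\gap(u)=\log_2\bigl(\deg(u)/\theta(u)\bigr),
\]
and we call $c$ \emph{$k$-big} if $\gap(u)\ge T_{n(u)}^{\,k}$ for all inner nodes $u$.
\end{definition}

A single leaf is a creature that is $k$-big for every $k$. Since $\gap(u)\le T_{n(u)}^{\,n(u)}$, all scales in a $k$-big creature are at least $k$. Hence $(n+1)$-big creatures with disjoint supports can be placed directly above a new root of scale $n\in Z$, provided there are at most $b_n$ of them.

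\begin{definition}
A set $A\subseteq\omega$ is \emph{large at} a leaf $u$ if $u\in A$. It is large at an inner node $u$ if it is large at no fewer than $\theta(u)$ immediate successors of $u$. It is \emph{$c$-large} if it is large at the root. The creature $c$ \emph{seals} a family $X\subseteq[\omega]^{<\omega}$ if every $c$-large set includes a member of $X$.
\end{definition}

The support of $c$ is $c$-large. A set $A$ is $c$-large if and only if $A\cap\supp(c)$ is, and in that case $A\cap\supp(c)\ne\emptyset$. A \emph{refinement} of $c$ is a creature obtained by deleting some nodes, together with everything above them, and raising some thresholds; inner nodes are not allowed to become leaves. A set that is large for a refinement of $c$ is $c$-large.

We often use the following operation. Suppose that $A$ is large at $u$ with respect to auxiliary thresholds $\vartheta\ge\theta$. To \emph{prune to $A$ above $u$} is to delete each node above $u$ at which $A$ is not large with respect to $\vartheta$, together with everything above it. With the original thresholds, the result is a refinement. Its leaves at or above $u$ belong to $A$, and its inner nodes $v$ at or above $u$ satisfy $\deg(v)\ge\vartheta(v)$.

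\begin{lemma}\label{lem:pigeon}
If $\supp(c)\subseteq A_1\cup\dots\cup A_l$, then some $A_i$ is large at the root with respect to the thresholds $\deg(u)/l$. In particular, if $c$ is $0$-big, then for every $A$, either $A$ or $\omega\setminus A$ is $c$-large.
\end{lemma}

\begin{proof}
Apply the pigeonhole principle at each node, proceeding from the leaves to the root.
\end{proof}

The next lemma says that, at a scale outside $Z$, a creature has little room for variation. The nodes of smaller scale are few, and those of larger scale can afford to be homogenized.

\begin{lemma}[Narrowing Lemma]\label{lem:narrow}
Let $c$ be a $(k+1)$-big creature sealing $X$. For each $a\in X$, let $t_a$ be a finite subset of $I[\omega\setminus Z]$. Then there are a $k$-big refinement $e$ of $c$ and a family $X'\subseteq X$ of subsets of $\supp(e)$, sealed by $e$, such that for all $n$,
\[
|\{t_a\cap I_n:a\in X'\}|\le T_n.
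\]
\end{lemma}

\begin{proof}
Members of $X$ that are not included in the current support can always be discarded, so we may assume that $X$ is finite. Only finitely many $n$, none of them in $Z$, have $t_a\cap I_n\neq\emptyset$ for some $a\in X$. We treat these $n$ in increasing order.

At stage $n$ we replace $c$ by a refinement, and $X$ by a subfamily that it seals, so that at most $T_n$ sets $t_a\cap I_n$ remain. Gaps at scales below $n$ will not change, and the other gaps will be divided by $D+1$, where $D=2^{N_n+b_n}$. By the definition of $T_m$, a gap at scale $m$ is divided by at most $T_m$ over all stages. It therefore suffices to carry out one stage.

Call the inner nodes of scale less than $n$ \emph{early}, and all other nodes \emph{late}. Let $F$ be the set of late nodes that have no late predecessor. Scales increase along branches, so $|F|\le\prod_{m<n}b_m=N_n$. Whether a set is $c$-large depends only on its \emph{pattern}, the set of $u\in F$ at which it is large. Call $H\subseteq F$ \emph{winning} if sets with pattern $H$ are $c$-large. Supersets of winning patterns are winning. We shall keep the early nodes, their thresholds and all of $F$, so the winning patterns will not change.

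For each late inner node $u$, fix $\delta(u)=\gap(u)/(D+1)$, computed in $c$. We prune repeatedly. Let $c'$ be the current refinement, initially $c$, and let
\[
\vartheta(u)=\deg_{c'}(u)\,2^{-\delta(u)}
\]
for its late inner nodes. For $H\subseteq F$, let $S_H$ be the set of leaves of $c'$ at or above members of $H$. Given $\sigma\subseteq I_n$, say that a set \emph{realizes} $\sigma$ if it includes some $a\in X$ with $t_a\cap I_n=\sigma$. Call the pair $(H,\sigma)$ \emph{alive} if $S_H$ realizes $\sigma$.

Suppose that $(H,\sigma)$ is alive, and that some set $A$ is large in $c'$ with respect to $\vartheta$ at every $u\in H$, but does not realize $\sigma$. Then prune to $A$ above every $u\in H$. Afterwards $(H,\sigma)$ is not alive, and it never becomes alive again. There are at most $D$ pairs, so this happens at most $D$ times. Each time, $\log_2\deg(u)$ drops by at most $\delta(u)$. Thus throughout the process
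\[
\vartheta(u)\ge\deg_c(u)\,2^{-(D+1)\delta(u)}=\theta(u),
\]
which shows that each pruning is legitimate.

When no further step is possible, let $e$ be $c'$ with the thresholds $\vartheta$ at its late inner nodes. This is a refinement of $c$, and its gaps at these nodes are the numbers $\delta(u)$. If $H$ is winning, then $S_H$ is $c$-large, so it realizes some $\sigma_H$. The pair $(H,\sigma_H)$ is alive and the process has stopped, so every set with pattern $H$ in $e$ realizes $\sigma_H$. Hence $e$ seals
\[
\{a\in X:t_a\cap I_n=\sigma_H\text{ for some winning }H\}.
\]
There are at most $2^{N_n}\le T_n$ sets $\sigma_H$.
\end{proof}

\subsection{A generic ultrafilter}

\begin{definition}
A condition in $\bF_Z$ is a sequence $p=\langle c_j:j\in\omega\rangle$ of creatures with $\max\supp(c_j)<\min\supp(c_{j+1})$, such that for each $k$ almost all $c_j$ are $k$-big. Let $\supp(p)=\bigcup_j\supp(c_j)$. A set is \emph{$p$-large} if it is $c_j$-large for infinitely many $j$. We write $q\le p$ if every $q$-large set is $p$-large. The condition $p$ \emph{seals} $X\subseteq[\omega]^{<\omega}$ if every $p$-large set includes a member of $X$.
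\end{definition}

Passing to a subsequence and refining its creatures gives a stronger condition, provided that the requirement on bigness is kept. This is the case if no gap is reduced by more than half.

\begin{lemma}\label{lem:dense}
Let $p\in\bF_Z$.
\begin{enumerate}
\item For each finite partition of $\omega$, there is $q\le p$ whose support lies in one part.
\item For each $X\subseteq[\omega]^{<\omega}$, there is $q\le p$ such that either $q$ seals $X$, or $\supp(q)$ includes no member of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose there are $l$ parts. In almost all creatures of $p$, every gap is at least $2\log_2l$. By Lemma~\ref{lem:pigeon}, one part is large for infinitely many of these creatures with respect to the thresholds $\deg(u)/l$. Prune them to that part.

For (2), let $p'\le p$ result from raising each threshold to $\vartheta(u)=\sqrt{\deg(u)\theta(u)}$. This halves each gap. If $p'$ does not seal $X$, take a $p'$-large set $A$ that includes no member of $X$. Keep the creatures for which $A$ is large with respect to $\vartheta$, and prune them to $A$. With the original thresholds $\theta$, each gap retains at least half of its value in $p$, so we obtain the required $q$.
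\end{proof}

A family sealed by $p$ need not be sealed by any single creature of $p$. The next lemma provides a new creature that does seal it, still using only scales in $Z$.

\begin{lemma}[Sealing Lemma]\label{lem:seal}
If $p$ seals $X$, then for every $k$ there is a $k$-big creature with support above $k$ that seals $X$.
\end{lemma}

\begin{proof}
Let $p=\langle c_j:j\in\omega\rangle$. We may assume that $X$ is closed under finite supersets. Call $a$ a \emph{$j$-set} if it is a $c_j$-large subset of $\supp(c_j)$. Let $S(X,j_0)$ be the tree consisting of the empty sequence and of all sequences $\langle a_0,\dots,a_l\rangle$ such that $a_0\cup\dots\cup a_l\notin X$ and each $a_h$ is a $j(h)$-set, where $j_0\le j(0)<\dots<j(l)$. This tree is well-founded, since the union along an infinite branch would be $p$-large and would include no member of $X$.

We prove by induction on $\alpha$ that the conclusion holds, for all $k$, whenever $X$ is closed under finite supersets and some $S(X,j_0)$ is well-founded of rank $\alpha$. If $\alpha=0$, then every $c_j$ with $j\ge j_0$ seals $X$, and we take $j$ large enough.

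Let $\alpha>0$, and choose $n\in Z$ with $n>k$. We construct $(n+1)$-big creatures $e_i$, for $i<b_n$, with increasing supports above $k$. Given the earlier ones, choose $j_1\ge j_0$ so that $\supp(c_{j_1})$ lies above their supports. Let $X_i$ consist of the finite sets $a$ such that
\begin{enumerate}
\item[(i)] $a$ is $c_j$-large for some $j\ge j_0$, and
\item[(ii)] $a'\cup a\in X$ for every $j$-set $a'$ with $j_0\le j<j_1$.
\end{enumerate}
This family is closed under finite supersets. The union of a nonempty sequence $\tau\in S(X_i,j_1)$ satisfies (i), so it fails (ii). Hence $\langle a'\rangle^\frown\tau\in S(X,j_0)$ for one of the finitely many sets $a'$ in (ii). Thus $S(X_i,j_1)$ is contained in a finite union of trees of rank less than $\alpha$, and so its own rank is less than $\alpha$. By induction we can choose $e_i$ to seal $X_i$.

Place the $e_i$ above a root of scale $n$ and threshold $2$. The gap at the root is $T_n^{\,n}-1\ge T_n^{\,k}$, so the resulting creature is $k$-big. A set $A$ that is large for it is large for some $e_i$ and $e_{i'}$ with $i<i'$. By (i) for $X_i$, the set $A\cap\supp(e_i)$ includes a $j$-set $a'$ for some $j\ge j_0$. This $j$ is below the number $j_1$ chosen at step $i'$. By (ii) for $X_{i'}$, we conclude that $a'\cup(A\cap\supp(e_{i'}))\in X$.
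\end{proof}

Given conditions $p_0\ge\dots\ge p_l$, let $X(p_0,\dots,p_l)$ be the family of finite sets that, for each $h\le l$, are large for some creature of $p_h$ with index at least $l$. Clearly $p_l$ seals this family.

\begin{lemma}\label{lem:closed}
Let $\langle p_l:l\in\omega\rangle$ be decreasing in $\bF_Z$. Suppose that the creatures $d_l$ have increasing supports, and that each $d_l$ is $l$-big and seals $X(p_0,\dots,p_l)$. Then $\langle d_l:l\in\omega\rangle$ is a lower bound of the $p_l$. Consequently, $\bF_Z$ is $\sigma$-closed.
\end{lemma}

\begin{proof}
Fix $h$. A set that is large for infinitely many $d_l$ is large for creatures of $p_h$ with arbitrarily high index. Suitable creatures $d_l$ exist by Lemma~\ref{lem:seal}.
\end{proof}

In particular, $\bF_Z$ adds no reals. For a generic filter $G\subseteq\bF_Z$, let
\[
U=\{A\subseteq\omega:A\text{ is $p$-large for all }p\in G\}.
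\]
Call a family $X\subseteq[\omega]^{<\omega}$ \emph{$U$-positive} if every $A\in U$ includes a member of $X$.

\begin{lemma}\label{lem:ultra}
In $V[G]$, $U$ is a nonprincipal ultrafilter. Every $U$-positive family is sealed, for each $k$, by a $k$-big creature with support above $k$.
\end{lemma}

\begin{proof}
Suppose that $q\in G$ and $\supp(q)\subseteq A$. Then $\omega\setminus A$ is not large for any $q'\le q$, so $A$ is large for every such $q'$ by Lemma~\ref{lem:pigeon}. Hence $A\in U$, and no set disjoint from $A$ is in $U$. By Lemma~\ref{lem:dense}(1), exactly one part of each finite partition of $\omega$ belongs to $U$. As $U$ is closed under supersets and consists of infinite sets, it is a nonprincipal ultrafilter.

Since $\supp(q)\in U$ for all $q\in G$, Lemma~\ref{lem:dense}(2) shows that each $U$-positive family is sealed by a member of $G$. Now apply Lemma~\ref{lem:seal}.
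\end{proof}

\begin{definition}
Let $\bQ_Z=\bF_Z*\bM_{\dot U}$, and let $\dot r$ name the generic set added by the second step.
\end{definition}

The forcing $\bQ_Z$ is proper, being $\sigma$-closed followed by $\sigma$-centered, and it has a dense subset of size $\fc$. The set $\dot r$ is forced to be a refining real over $V$.

\section{Preservation theorems}

An answer is \emph{good for} a model if it beats every challenge in that model. By Lemma~\ref{lem:basic}(1), each countable model has a good answer. We show that goodness can be preserved by $\bQ_Z$ and by its iterations.

\subsection{A single step}

We first reduce finitely many names for challenges to one ground model challenge.

\begin{lemma}\label{lem:reduce}
Work in $V[G]$. Let $\dot\chi_0,\dots,\dot\chi_l$ be $\bM_U$-names for challenges of width $k$, let $X_0$ be $U$-positive, and let $m\in\omega$. Then there are a challenge $\chi^*$ and creatures $e_j$, for $j\in\omega$, with increasing supports disjoint from $m$, such that:
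\begin{enumerate}
\item Each $e_j$ is $j$-big and seals $X_0$.
\item Suppose that $(s,A)\in\bM_U$, $s\subseteq m$, $h\le l$, and $E$ is a finite set such that $A$ is $e_j$-large for all $j\in E$. Then some extension of $(s,A)$ forces
\[
\forall j\in E\ \exists j'\ \bigl(\dot\chi_h(j')\sqsubseteq\chi^*(j)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Along with the $e_j$, we construct increasing numbers $m_j$ and $\nu_j$, decreasing sets $A_j\in U$ disjoint from $m_j$, and the pieces $\chi^*(j)=([\nu_j,\nu_{j+1}),t^j)$. We start with $m_0=m$, $\nu_0=0$ and $A_0=\omega\setminus m$. At step $j$ we ensure the following.
\begin{enumerate}
\item[$(*)_j$] For every $s\subseteq m_j$, $h\le l$ and $e_j$-large $B$, there is $a\subseteq B\cap A_j\cap m_{j+1}$ such that $(s\cup a,A_{j+1})$ forces $\exists j'\ (\dot\chi_h(j')\sqsubseteq\chi^*(j))$.
\end{enumerate}

Choose $\nu\ge\nu_j$ so that $T_n\ge(l+1)2^{m_j}$ for all $n\ge\nu$. Given $s\subseteq m_j$ and $h\le l$, call a finite set $a\subseteq A_j$ \emph{suitable for} $(s,h)$ if some condition with first coordinate $s\cup a$ forces a specific pair $(K,t)$, with $\min K\ge\nu$, to be a piece of $\dot\chi_h$. For each such triple $(s,h,a)$, fix a witnessing condition $(s\cup a,A_{s,h,a})$ and pair $(K_{s,h,a},t_{s,h,a})$. Every $B\in U$ includes a set suitable for $(s,h)$, as one sees by extending $(s,B\cap A_j)$.

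Let $X$ be the family of finite sets $z$ that include a member of $X_0$ and, for each $(s,h)$, a suitable set. Then $X$ is $U$-positive. For $z\in X$, choose suitable sets $a(z,s,h)\subseteq z$ and put
\[
t_z=\bigcup_{s\subseteq m_j,\ h\le l}t_{s,h,a(z,s,h)}.
\]
This is a finite subset of $I[\omega\setminus(Z\cup\nu)]$. By the choice of $\nu$, we have $|t_z\cap I_n|\le T_n^{\,k+1}$ for all $n$.

By Lemma~\ref{lem:ultra}, $X$ is sealed by a $(j+1)$-big creature with support above $m_j$. Lemma~\ref{lem:narrow} gives a $j$-big refinement $e_j$ and a family $X'\subseteq X$ of subsets of $\supp(e_j)$, sealed by $e_j$, such that
\[
t^j=\bigcup_{z\in X'}t_z\quad\text{satisfies}\quad|t^j\cap I_n|\le T_n^{\,k+2}\text{ for all }n.
\]
Only finitely many triples $(s,h,a)$ have $a\subseteq\supp(e_j)$. Choose $\nu_{j+1}>\nu$ above all their blocks $K_{s,h,a}$, and choose $m_{j+1}$ above $\supp(e_j)$. Let $A_{j+1}$ be the intersection of $A_j\setminus m_{j+1}$ with all their sets $A_{s,h,a}$. An $e_j$-large set $B$ includes some $z\in X'$, and then $a(z,s,h)$ witnesses $(*)_j$. This completes the step.

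The pieces $\chi^*(j)$ form a challenge of width $k+2$, and (1) holds by construction. For (2), we may assume that $E=\{j_1<\dots<j_v\}$ is nonempty. Put $s_0=s$. Given $s_{u-1}\subseteq m_{j_u}$, apply $(*)_{j_u}$ with $B=A$ to obtain $a_u$, and let $s_u=s_{u-1}\cup a_u\subseteq m_{j_u+1}$. Since $a_{u+1}\subseteq A_{j_{u+1}}\subseteq A_{j_u+1}$, the conditions $(s_u,A_{j_u+1})$ decrease. The condition $(s_v,A\cap A_{j_v+1})$ extends all of them and also extends $(s,A)$.
\end{proof}

\begin{thm}\label{thm:step}
Let $x$ be good for $M$. Below each condition in $\bQ_Z\cap M$ there is an $M$-generic condition forcing that $x$ is good for the generic extension of $M$.
\end{thm}

\begin{proof}
Write $x=(\bar J,y)$, and let $(p_0,\dot\rho)\in M$ be the given condition. Let $\langle\dot\chi_h:h\in\omega\rangle$ list the $\bQ_Z$-names in $M$ that are forced to be challenges of some specified width. By mixing, every challenge in the generic extension of $M$ is the value of such a name. Let $\langle D_l:l\in\omega\rangle$ list the dense open subsets of $\bF_Z$ in $M$. We construct a decreasing sequence $\langle p_l:l\in\omega\rangle$ in $\bF_Z\cap M$, and creatures $d_l$ with increasing supports.

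At step $l$, choose $m>l$ above the supports of the earlier creatures $d_{l'}$. The condition $p_l$ forces that $X_0=X(p_0,\dots,p_l)$ is $U$-positive. As $\bF_Z$ adds no reals, by elementarity there are $p_{l+1}\le p_l$ in $D_l\cap M$ and $\chi^*,\langle e_j:j\in\omega\rangle\in M$ such that $p_{l+1}$ forces the conclusion of Lemma~\ref{lem:reduce} for $\dot\chi_0,\dots,\dot\chi_l$, $X_0$ and $m$.

The answer $x$ beats $\chi^*$. So there is $n=n_l\in Z$ with $n>l$ and
\[
|\score(x,\chi^*)\cap I_n|>2^{T_n^{\,l+2}}.
\]
For each $i\in\score(x,\chi^*)\cap I_n$, choose $j(i)$ with $\chi^*(j(i))\sqsubseteq(J_i,y)$. The map $i\mapsto j(i)$ is injective, because the blocks $J_i$ are disjoint. Let $L_l$ be the set of those $i$ for which $j(i)>n$. Since $T_n\ge n+2$,
\[
b_n\ge|L_l|\ge2^{T_n^{\,l+2}}-(n+1)\ge2^{2T_n^{\,l}}.
\]
Form $d_l$ by placing the creatures $e_{j(i)}$, for $i\in L_l$, above a root of scale $n$ and threshold $2^{T_n^{\,l}}$. These creatures are $(n+1)$-big, so $d_l$ is a creature. It is $l$-big, and it seals $X(p_0,\dots,p_l)$ because each $e_j$ does.

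By Lemma~\ref{lem:closed}, $q=\langle d_l:l\in\omega\rangle$ lies below every $p_l$. Thus $q$ is $M$-generic for $\bF_Z$. As $\bM_U$ is ccc, $(q,\dot\rho)$ is $M$-generic for $\bQ_Z$.

It remains to see that $x$ is forced to beat each $\dot\chi_h$. Let $G\ni q$ be generic, let $(s,A)\in\bM_U$, and let $k\in\omega$. The set $A$ is $q$-large, so it is $d_l$-large for some $l>\max\{h,k\}$ with $s\subseteq l$. With the notation of step $l$, there is a set $L\subseteq L_l$ of size at least $2^{T_n^{\,l}}$ such that $A$ is $e_{j(i)}$-large for all $i\in L$. Since $p_{l+1}\in G$, Lemma~\ref{lem:reduce}(2) gives an extension of $(s,A)$ forcing that, for each $i\in L$, there is $j'$ with
\[
\dot\chi_h(j')\sqsubseteq\chi^*(j(i))\sqsubseteq(J_i,y).
\]
This extension forces $|\score(x,\dot\chi_h)\cap I_n|\ge|L|>2^{T_n^{\,k}}$. By density, it is forced that $\score(x,\dot\chi_h)\notin\sJ_Z$.
\end{proof}

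\subsection{Iterations}

The following is an instance of the standard preservation scheme, see \cite{Goldstern}. We give the argument in the form that we need.

\begin{thm}\label{thm:iterate}
Let $\bP_\delta$ be a countable support iteration of $\bQ_Z$, and let $x$ be good for $M$. Below each condition in $\bP_\delta\cap M$ there is an $M$-generic condition forcing that $x$ is good for $M[\dot G_\delta]$.
\end{thm}

\begin{proof}
Call $q\in\bP_\alpha$ \emph{good} if it is $M$-generic and forces that $x$ is good for $M[\dot G_\alpha]$. We prove the following for all $\alpha\le\beta\le\delta$ in $M$, by induction on $\beta$. The theorem is the case $\alpha=0$, $\beta=\delta$.
\begin{quote}
If $q\in\bP_\alpha$ is good, and $\dot p$ is a $\bP_\alpha$-name such that $q$ forces $\dot p\in\bP_\beta\cap M$ and $\dot p\restriction\alpha\in\dot G_\alpha$, then there is a good $q'\in\bP_\beta$ with $q'\restriction\alpha=q$ that forces $\dot p\in\dot G_\beta$.
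\end{quote}
We may assume that $\alpha<\beta$. If $\beta=\gamma+1$, first extend to $\gamma$, and then apply Theorem~\ref{thm:step} in $V[G_\gamma]$ to the model $M[G_\gamma]$.

Let $\beta$ be a limit, and let $\alpha=\alpha_0<\alpha_1<\cdots$ be cofinal in $M\cap\beta$. List the dense open subsets of $\bP_\beta$ in $M$ as $\langle D_l:l\in\omega\rangle$. List the $\bP_\beta$-names in $M$ for challenges of a specified width as $\langle\dot\chi_l:l\in\omega\rangle$, each occurring infinitely often. Starting from $q_0=q$ and $\dot p_0=\dot p$, we construct good $q_l\in\bP_{\alpha_l}$ and $\bP_{\alpha_l}$-names $\dot p_l$ such that $q_l$ forces $\dot p_l\in\bP_\beta\cap M$ and $\dot p_l\restriction\alpha_l\in\dot G_{\alpha_l}$.

Work in $V[G_{\alpha_l}]$, where $q_l\in G_{\alpha_l}$. In $M[G_{\alpha_l}]$ choose a decreasing sequence of conditions in $D_l$ below $p_l$, whose restrictions to $\alpha_l$ lie in $G_{\alpha_l}$, such that the $j$-th one decides $\dot\chi_l(j)$. The decided pieces form a challenge $\chi\in M[G_{\alpha_l}]$, and $x$ beats $\chi$. So finitely many pieces of $\chi$ witness $|\score(x,\chi)\cap I_n|>2^{T_n^{\,l}}$ for some $n\in Z$. Let $p_{l+1}$ be a member of the sequence that decides these pieces. It belongs to $M$, since $q_l$ is $M$-generic. Back in $V$, let $\dot p_{l+1}$ name this condition. The induction hypothesis gives a good $q_{l+1}$ with $q_{l+1}\restriction\alpha_l=q_l$ that forces $\dot p_{l+1}\restriction\alpha_{l+1}\in\dot G_{\alpha_{l+1}}$.

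As in the proof that properness is preserved \cite{Abraham}, the condition $q'=\bigcup_lq_l$ forces $\dot p_l\in\dot G_\beta$ for all $l$. Hence it is $M$-generic. For each $l$ it also forces $|\score(x,\dot\chi_l)\cap I_n|>2^{T_n^{\,l}}$ for some $n\in Z$. Each name was listed infinitely often, so $q'$ is good.
\end{proof}

\section{No optimal forcing}

\subsection{The models}

Before forming the models, we check that $\bQ_Z$ makes use of every infinite set of scales available to it.

\begin{lemma}\label{lem:increase}
Let $W$ be infinite with $Z\not\subseteq^*W$. Then $\bQ_Z$ adds an $R_W$-dominating real.
\end{lemma}

\begin{proof}
Let $p\in\bF_Z$, and choose $0<n_0<n_1<\cdots$ in $Z\setminus W$. For $n=n_l$, form $d_l$ by placing $b_n$ many $(n+1)$-big creatures of $p$ above a root of scale $n$ and threshold $2^{T_n^{\,n-1}}$. Do this so that the supports of the $d_l$ increase. Each $d_l$ is $(n_l-1)$-big, so $q=\langle d_l:l\in\omega\rangle$ is a condition below $p$. Let $f\colon\omega\to\omega$ be a function that, for each $l$, is constant on the support of each of these $b_{n_l}$ creatures, with distinct values in $I_{n_l}$.

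Suppose that $q\in G$. For each $(s,A)\in\bM_U$, there are arbitrarily large $l$ such that $A$ is $d_l$-large. Adding $A\cap\supp(d_l)$ to $s$ then forces $|f[\dot r]\cap I_n|\ge2^{T_n^{\,n-1}}$ for $n=n_l$. By density, $f[r]\notin\sJ_{\omega\setminus W}$. Let $\chi$ be the $W$-challenge that Lemma~\ref{lem:split} gives for $f[r]$. If a ground model answer $(\bar J,y)$ were to beat $\chi$, then the ground model set $f^{-1}[y]$ would split $r$, which is impossible.
\end{proof}

\begin{thm}\label{thm:model}
Assume $\CH$, and let $Z$ be infinite. The countable support iteration of $\bQ_Z$ of length $\omega_2$ forces that $\fs=\fc=\aleph_2$ and that, for every infinite $W\subseteq\omega$,
\[
\fy_W=\begin{cases}\aleph_1&\text{if }Z\subseteq^*W,\\ \aleph_2&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
By Fact~\ref{fact:iteration}, cardinals are preserved, $\fc\le\aleph_2$ holds in the end, and any $\aleph_1$ reals lie in an intermediate extension. The next iterand adds a refining real over that extension, so $\fs=\aleph_2$. In the same way, Lemma~\ref{lem:increase} gives $\fy_W=\aleph_2$ if $Z\not\subseteq^*W$.

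Let $p$ be a condition and $\dot\chi$ a name for a $Z$-challenge. Choose $M$ containing both, and an answer $x\in V$ that is good for $M$. By Theorem~\ref{thm:iterate}, some extension of $p$ forces that $x$ beats $\dot\chi$. Thus the $\aleph_1$ answers of the ground model witness $\fy_Z\le\aleph_1$. By Lemma~\ref{lem:basic}, $\fy_W=\aleph_1$ whenever $Z\subseteq^*W$.
\end{proof}

\begin{thm}\label{thm:filter}
For every free filter $\sF$ there is a proper forcing extension in which $\fs=\fc=\aleph_2$ and, for all infinite $W\subseteq\omega$ in $V$, $\fy_W=\aleph_1$ if $W\in\sF$ and $\fy_W=\aleph_2$ otherwise.
\end{thm}

\begin{proof}
Add a generic set $Z$ with $\bM_\sF$. For $W\in V$, we have $Z\subseteq^*W$ if and only if $W\in\sF$. Next force $\CH$ by a $\sigma$-closed collapse, and apply Theorem~\ref{thm:model}.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:exact}
For a family $\mathcal Z$ of infinite subsets of $\omega$, the following are equivalent:
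\begin{enumerate}
\item Some forcing extension satisfies $\fy_Z<\fs$ for all $Z\in\mathcal Z$.
\item Some proper forcing extension satisfies $\fy_Z=\aleph_1<\fs=\aleph_2$ for all $Z\in\mathcal Z$.
\item Every intersection of finitely many members of $\mathcal Z$ is infinite.
\end{enumerate}
The maximal families with these properties are the nonprincipal ultrafilters.
\end{cor}

\begin{proof}
Clearly (2) implies (1). Theorem~\ref{thm:zfc}, applied in the extension, shows that (1) implies (3). If (3) holds, then $\mathcal Z$ is contained in a free filter, and Theorem~\ref{thm:filter} gives (2).
\end{proof}

\begin{cor}\label{cor:isolate}
The splitting number cannot be isolated. Moreover, for any finitely many forcing extensions, there is a tame invariant, defined without parameters, that can be forced below $\fs$ but is below $\fs$ in none of them. If real parameters are allowed, the same holds for any fewer than $\fc$ forcing extensions.
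\end{cor}

\begin{proof}
Consider an almost disjoint family of infinite sets. By Corollary~\ref{cor:exact}, $\fy_Z<\fs$ can be forced for each member $Z$, but a single extension satisfies this for at most one member. There is an infinite such family consisting of recursive sets, and there is a perfect one.
\end{proof}

\begin{remark}
The invariant $\fs_Z=\min\{\fs,\fy_Z\}$ is again the unbounding number of an $F_\sigma$ relation, namely the coordinatewise conjunction of refining and $R_Z$. Each $\fs_Z$ is consistently smaller than $\fs$, while $\fs=\max\{\fs_Z,\fs_W\}$ whenever $Z\cap W$ is finite.

Since $\fb\le\fy_Z$, the two corollaries also hold for every invariant that provably lies between $\fs$ and $\max\{\fb,\fs\}$. This includes the $\aleph_0$-splitting number, see \cite{KamburelisWeglorz}.
\end{remark}

The obstruction is already visible after one step. The next statement applies, in particular, to every restriction of $\bP_{\mathrm{ref}}$.

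\begin{cor}
Let $Z_0$ and $Z_1$ be the sets of even and odd numbers. Every forcing extension that contains a refining real over $V$ contains an $R_{Z_i}$-dominating real over $V$ for some $i<2$. For each $i<2$, the proper forcing $\bQ_{Z_i}$ adds a refining real and no $R_{Z_i}$-dominating real.
\end{cor}

\begin{proof}
If the extension contained no such dominating real, then Theorem~\ref{thm:zfc}, applied there to the family of ground model answers, would give a splitting family included in $V$. The second assertion follows from Theorem~\ref{thm:step} and the existence of good answers.
\end{proof}

All of our models satisfy $\fb=\aleph_1$, and the inequality $\fb\le\fy_Z$ means that the invariants $\fy_Z$ cannot detect what happens when $\fb$ is increased as well.

\begin{quest}
Can $\min\{\fb,\fs\}$ be isolated?
\end{quest}

\end{document}
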